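\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\bqed}{$\blacksquare$}
\newcommand{\STAB}{\mathrm{STAB}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\title{\bf On the Stable Set Polytope of Claw-Free Graphs\\ with Stability Number Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The stable set polytope of a claw-free graph with stability number three can have facets with arbitrarily many different coefficients. We prove that it is nevertheless obtained from the valid inequalities with coefficients in $\{0,1,2\}$ and right-hand side $2$, just by requiring the sum of the variables to be an integer. This gives a complete description by one closed formula, which generalizes the clique family inequalities. With the known results for larger stability number, it yields an explicit linear description for every claw-free graph.
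\end{abstract}

\section{Introduction}

A \emph{claw} is an induced $K_{1,3}$, and graphs without claws are called \emph{claw-free}. They include line graphs, and the polynomial-time solvability of matching extends to their stable set problem \cite{Minty,Sbihi}. Extending Edmonds' description of the matching polytope \cite{Edmonds} has proved much harder. The problem goes back to Giles and Trotter \cite{GT} and to Gr\"otschel, Lov\'asz and Schrijver \cite{GLS}, and it is one of the motivations for studying fuzzy circular interval graphs and strip compositions \cite{CS,FOSV,OPS}. The stable set polytope is described by \emph{clique family inequalities} for quasi-line graphs \cite{EOSV,Oriolo}, and by \emph{clique neighborhood inequalities} and a rank inequality for stability number two (Cook, see \cite{Shepherd}). Galluccio, Gentile and Ventura \cite{GGV1,GGV2} settled the graphs with stability number at least four and no clique cutset.

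The complicated facets all occur for stability number three. There are examples with five different non-zero coefficients \cite{GT,LOSS}, and P\^echer and Wagler \cite{PW} constructed examples with any number of them. They also classified these facets as \emph{co-spanning 1-forest constraints}, which is sometimes counted as completing the list of facets \cite{BENW}. That classification concerns the arrangement of the tight stable sets: the coefficients are recovered by solving a linear system, and the forest does not by itself certify validity. Descriptions by inequalities that are valid by construction were known for some subclasses, such as the icosahedral graphs \cite{GG}, but to our knowledge not in general.

\smallskip
In this paper we give such a description. Let $R(G)$ be defined by non-negativity and by the valid inequalities with coefficients in $\{0,1,2\}$ and right-hand side $2$. We prove (Theorem \ref{main}) that every claw-free graph $G=(V,E)$ with stability number at most three satisfies
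\[
\STAB(G)=\mathrm{conv}\Big\{x\in R(G):\ \sum_{v\in V}x_v\in\mathbb Z\Big\}.
\]
The resulting inequalities, which we call \emph{cardinality cuts}, have a closed formula and a two-line proof of validity. They include the clique family inequalities. Consequently every facet of the stable set polytope of any claw-free graph is a non-negativity inequality, a cardinality cut, or one of the $\{0,1,2\}$-valued inequalities of \cite{GGV1,GGV2} (Theorem \ref{all}).

The heart of the proof is that the convex hull of the stable sets of size three needs no inequalities beyond those of $R(G)$. We take a counterexample with as many optimal stable sets as possible, in the spirit of Lov\'asz's proof of Edmonds' theorem \cite{Lovasz}, and grow a clique by exchanging vertices between optimal stable sets. If the exchanges are never obstructed, the graph collapses to the complement of a prismatic graph, where a counting argument applies. An obstructed exchange reveals a 5-hole together with a vertex that has no neighbor on it, a configuration rigid enough to be treated directly. Slicing by cardinality is an idea found in \cite{Calvillo,EOSV}. Prismatic graphs and the analysis of the vertices around a hole come from Chudnovsky and Seymour \cite{CS1,CS4}, but we do not use their structure theorem: the proof of Theorem \ref{main} relies only on linear programming duality.

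\smallskip
Section \ref{sec:basic} introduces basic inequalities and cardinality cuts. In Section \ref{sec:obs} we bring a hypothetical counterexample to a normal form and prove the exchange lemma. Sections \ref{sec:even} and \ref{sec:odd} rule out the two kinds of counterexamples. Section \ref{sec:desc} derives the linear descriptions.

\smallskip
Some notation is needed first. Graphs are finite and simple, $\alpha$ is the stability number, and $\STAB(G)$ is the convex hull of the incidence vectors $\chi^S$ of the stable sets. We write $x(S)=\sum_{v\in S}x_v$ and $S+v=S\cup\{v\}$. A \emph{pair} is a stable set of size two and a \emph{triad} is a stable set of size three. A vertex \emph{sees} its neighbors and \emph{misses} all the other vertices except itself.

\begin{definition}
Let $K$ be a non-empty clique of $G=(V,E)$.
\begin{itemize}
\item $\Gamma(K)$ is the set of vertices outside $K$ that see every vertex of $K$.
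\item $\Lambda(K)$ is the set of vertices that miss some vertex of $K$. We write $\Lambda(v)$ for $\Lambda(\{v\})$.
\item $\ell_K$ is the vector equal to $2$ on $K$, to $1$ on $\Gamma(K)$ and to $0$ on $\Lambda(K)$.
\end{itemize}
\end{definition}

\section{Basic inequalities and cardinality cuts}
\label{sec:basic}

Throughout this section $G=(V,E)$ is claw-free.

\begin{definition}
A vector $\pi\in\{0,1,2\}^V$, and the inequality $\pi x\le2$, are \emph{basic} if this inequality is valid for $\STAB(G)$. We let $R(G)$ be the set of $x\ge0$ that satisfy all basic inequalities.
\end{definition}

The \emph{clique neighborhood inequality} $\ell_Kx\le2$ is basic because $G$ is claw-free. So are $2x(K)\le2$ for a clique $K$, and the \emph{rank inequality} $x(U)\le2$ for a set $U$ containing no triad. There is essentially nothing else. If $\pi$ is basic and $K=\{v:\pi_v=2\}$ is non-empty, then $K$ is a clique and $\pi\le\ell_K$; if $K$ is empty, the support of $\pi$ contains no triad.

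\begin{definition}
\label{cut}
Let $\A,\B$ be multisets of basic vectors, with sums $\pi^\A$ and $\pi^\B$. Let $U\subseteq V$ and let $k,\lambda,\mu$ be non-negative integers. The associated \emph{cardinality cut} is
\[
\sum_{v\in U}\min\{\pi^\A_v+\lambda,\ \pi^\B_v-\mu\}\,x_v\ \le\ \max\{2|\A|+k\lambda,\ 2|\B|-(k+1)\mu\}.
\]
\end{definition}

Cardinality cuts are valid. Indeed, for a stable set $S\subseteq U$ the left-hand side is at most $2|\A|+k\lambda$ if $|S|\le k$, and at most $2|\B|-(k+1)\mu$ if $|S|\ge k+1$. A basic inequality $\pi x\le 2$ is the cut with $U=V$, $\A=\B=\{\pi\}$ and $\lambda=\mu=0$.

Clique family inequalities are also a special case. Take $t=kp+r$ cliques, with $0\le r<p$. Let $V_p$ be the set of vertices in at least $p$ of them and $V_{p-1}$ the set of vertices in exactly $p-1$. Let $\A=\emptyset$, let $\B$ consist of the doubled incidence vectors of the cliques, and set $U=V_p\cup V_{p-1}$, $\lambda=2(p-r)$, $\mu=2r$. The cut is twice the clique family inequality
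\[
(p-r)\,x(V_p)+(p-r-1)\,x(V_{p-1})\le(p-r)k .
\]

The stable sets of size at most two are handled by the argument behind Cook's theorem.

\begin{lemma}
\label{pairs}
Let $ax\le b$ be valid for $\STAB(G)$, with $a$ integral and $b$ even. There are a multiset $\A$ of basic vectors and an integer $\lambda\ge0$ with $a_v\le\pi^\A_v+\lambda$ for all $v$ and $2|\A|+2\lambda=b$.
\end{lemma}

\begin{proof}
Let $m=\max\{0,\max_va_v-b/2\}$ and $\lambda=b/2-m\ge0$. For $t=1,\dots,m$ the set $K_t=\{v:a_v\ge b/2+t\}$ is a non-empty clique, and every vertex with $a_v>b/2-t$ lies in $K_t\cup\Gamma(K_t)$. So $\A=\{\ell_{K_1},\dots,\ell_{K_m}\}$ satisfies $\pi^\A_v\ge m+a_v-b/2$ for all $v$.
\end{proof}

\section{Obstructions and exchanges}
\label{sec:obs}

From now until Section \ref{sec:desc}, our goal is the following statement (Theorem \ref{triads}): if $G$ is claw-free and $\alpha(G)\le3$, then $F(G)=\{x\in R(G):x(V)=3\}$ is the convex hull of the triads. In such a graph, \emph{a vertex outside a triad sees one or two of its vertices}. We use this constantly.

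A basic vector $\pi$ is \emph{tight} on a triad $T$ if $\pi(T)=2$, and it is \emph{flat} if it is tight on every triad. Note that $\ell_K$ is tight on $T$ exactly when $T$ meets $K$ or has two vertices in $\Gamma(K)$.

\begin{definition}
\label{obstruction}
Let $G=(V,E)$ be claw-free with $\alpha(G)=3$, let $d\in\mathbb R_+^V$, and suppose that the minimum $\delta$ of $d(T)$ over all triads is positive. The triads with $d(T)=\delta$ are the \emph{roots}, and $M=\{v:d(v)=0\}$. We call $(G,d)$ an \emph{obstruction} if:
\begin{itemize}
\item[(a)] every vertex lies in a root;
\item[(b)] every basic vector that is tight on all roots is flat;
\item[(c)] some $y\ge0$ with support $M$ and $y(V)=3$ satisfies all flat inequalities.
\end{itemize}
\end{definition}

\begin{lemma}
\label{normal}
If $F(G)$ differs from the convex hull of the triads for some claw-free graph with $\alpha(G)\le3$, then there is an obstruction.
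\end{lemma}

\begin{proof}
Take such a graph with fewest vertices, and a point $x^*\in F(G)$ outside the convex hull. Then $\alpha(G)=3$, since otherwise $x(V)\le2$ is basic. Suppose that $v$ lies in no triad. Then $\Lambda(v)$ is a clique, so
$3=\ell_{\{v\}}x^*-x^*_v+x^*(\Lambda(v))\le3-x^*_v$.
Thus $x^*_v=0$ and $G-v$ is a smaller counterexample. So every vertex lies in a triad.

Choose $w\in\mathbb R^V$ such that $wx^*$ exceeds the maximum weight $\omega$ of a triad and, subject to this, with as many triads of weight $\omega$ as possible. These triads will be the roots. If $v$ lies in no root, we can increase $w_v$ until a new root appears. If a basic $\pi$ is tight on all roots but not flat, we can replace $w$ by $w-\varepsilon\pi$ and increase $\varepsilon$ until a new root appears; this lowers $\omega$ by $2\varepsilon$ and $wx^*$ by at most $2\varepsilon$. Both contradict the choice of $w$, so (a) and (b) hold.

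Now consider the vectors $w'=w-\sum_\pi\lambda_\pi(\pi-\frac23{\bf 1})$, where $\pi$ ranges over the flat vectors and $\lambda\ge0$. Every triad has the same weight under $w'$ as under $w$, and $w'x^*\ge wx^*$. Minimizing $t=\max_vw'_v$ is a linear program, bounded below by $\omega/3$. Its dual maximizes $wy/3$ over the $y\ge0$ with $y(V)=3$ that satisfy the flat inequalities. Take a strictly complementary pair of optimal solutions \cite{GoldmanTucker} and set $d=t{\bf 1}-w'$. Then the support of $y$ is $M$, which gives (c). Finally $\delta=3t-\omega$ is positive, for otherwise $w'x^*\le3t=\omega$.
\end{proof}

Until the end of Section \ref{sec:odd}, $(G,d)$ is an obstruction. As $\delta>0$, the set $M$ contains no triad. Replacing one vertex of a root gives the following rule:
\begin{equation}
\label{swap}
\text{if $v\in M$ lies outside a root and sees only one of its vertices, then that vertex is in $M$.}
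\end{equation}

Two vertices $k\ne k'$ are \emph{mates} if $e+k$ and $e+k'$ are triads for some pair $e$. They are \emph{linked} if $e$ can be chosen so that both triads are roots. Mates are adjacent, a flat vector takes the same value on mates, and $d$ takes the same value on linked vertices. A \emph{linked clique} is a non-empty clique that is connected under the relation of being linked.

Let $K$ be a linked clique and let $\{b,c\}\subseteq\Lambda(K)$ be a pair. A \emph{path} for $\{b,c\}$ is a sequence $k_1,\dots,k_p$ in $K$, with pairs $e_1,\dots,e_{p-1}$, such that $k_1$ misses $b$, $k_p$ misses $c$, and $e_i+k_i$, $e_i+k_{i+1}$ are roots for all $i$. On a shortest path, $k_1$ is the only $k_i$ missing $b$ and $k_p$ is the only one missing $c$.

\begin{definition}
The pair $\{b,c\}$ is \emph{direct} if it forms a triad with a vertex of $K$. It is \emph{blocked} if it has a shortest path with $p\ge2$ in which each $e_i$ can be written as $\{b_i,c_i\}$, where $b_i$ sees both $b$ and $c$, and $c_i$ misses both.
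\end{definition}

Call a vertex $z$ \emph{odd} if $\Lambda(z)$ is not the union of two cliques.

\begin{lemma}
\label{blocked}
If $\{b,c\}$ is blocked, then $c_1$ and $c_{p-1}$ miss every vertex of the sequence
\[
W=(b,k_1,b_1,k_2,\dots,b_{p-1},k_p,c).
\]
In particular, $c_1$ is odd.
\end{lemma}

\begin{proof}
The vertices $b_i$ and $k_2,\dots,k_{p-1}$ see two vertices of the triad $\{b,c,c_1\}$, so they miss $c_1$. The vertex $k_p$ sees two vertices of the triad $\{k_1,b,c_1\}$, so it misses $c_1$ too. The argument for $c_{p-1}$ is symmetric. Finally, $W$ is a closed walk of length $2p+1$ in the complement of $G$.
\end{proof}

\begin{lemma}
\label{exchange}
Let $K$ be a linked clique and $e\subseteq\Lambda(K)$ a pair. There are pairs $f_0,\dots,f_s\subseteq\Lambda(K)$, each direct or blocked, and pairs $g_1,\dots,g_s$, each forming a root with a vertex of $K$, such that
\[
\chi^e+\chi^{g_1}+\dots+\chi^{g_s}=\chi^{f_0}+\dots+\chi^{f_s}.
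\]
Moreover, every $a\in\Gamma(K)$ that forms a triad with $e$ forms a triad with some $f_j$.
\end{lemma}

\begin{proof}
Let $e=\{b,c\}$. We use induction on the number $p$ of vertices of a shortest path. If $e$ is direct or blocked, take $s=0$. Otherwise $p\ge2$. For each $i$, the vertex $b$ sees $k_{i+1}$, so it lies outside $e_i$ and misses a vertex of $e_i$. The same holds for $c$, which sees $k_i$. Since $e$ is not blocked, some $e_i$ can be written as $\{b',c'\}$ so that $\{b,c'\}$ and $\{b',c\}$ are pairs. They have the shorter paths $k_1,\dots,k_i$ and $k_{i+1},\dots,k_p$, and
$\chi^e+\chi^{e_i}=\chi^{\{b,c'\}}+\chi^{\{b',c\}}$.
A vertex $a\in\Gamma(K)$ sees $k_i$, so it misses $b'$ or $c'$. If it also misses $b$ and $c$, it forms a triad with one of the two new pairs. Apply induction to both pairs.
\end{proof}

\begin{lemma}
\label{closure}
Let $K$ be an inclusion-wise maximal linked clique, on which $d$ has value $\kappa$. Suppose that no mate $a$ of a vertex of $K$ has $d(a)<\kappa$. Suppose also that every blocked pair $f$ has $d(f)\ge\delta-\kappa$ and forms no root with a vertex $a$ such that $d(a)\le\kappa$. Then:
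\begin{itemize}
\item[(i)] $d(e)\ge\delta-\kappa$ for every pair $e\subseteq\Lambda(K)$;
\item[(ii)] $\ell_K$ is tight on every root that is not contained in $\Lambda(K)$;
\item[(iii)] if $\kappa=0$, then $\ell_K$ is flat.
\end{itemize}
\end{lemma}

\begin{proof}
In Lemma \ref{exchange} we have $d(g_j)=\delta-\kappa$ and $d(f_j)\ge\delta-\kappa$ for all $j$. This gives (i), and also $d(f_j)\le d(e)$ for all $j$.

If (ii) fails, there is a root $e+a$ with $e\subseteq\Lambda(K)$ and $a\in\Gamma(K)$. By (i), $d(a)\le\kappa$. Some $f_j+a$ is a triad, and it is a root because $d(f_j)\le d(e)$. So $f_j$ is not blocked, and $f_j+k$ is a triad for some $k\in K$. Then $a$ is a mate of $k$, so $d(a)=\kappa$ and $f_j+k$ is a root. Thus $K+a$ is a linked clique, a contradiction.

If $\kappa=0$, no root lies in $\Lambda(K)$, since adding (i) over its three pairs would give $2\delta\ge3\delta$. So (iii) follows from (ii) and (b).
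\end{proof}

\section{Obstructions without odd vertices}
\label{sec:even}

A graph is \emph{prismatic} if every vertex outside a triangle has exactly one neighbor in it \cite{CS1}. In particular, an edge lies in at most one triangle. We first prove a lemma on prismatic graphs, and then reduce to it. In the lemma, adjacency and neighborhoods refer to $P$, and $N(K)$ is the set of vertices with a neighbor in $K$.

\begin{lemma}
\label{prismatic}
Let $P$ be prismatic, $d\in\mathbb R_+^{V(P)}$ and $\delta>0$. Suppose that $d(T)\ge\delta$ for every triangle $T$, and that every vertex lies in a \emph{minimum} triangle, that is, one with $d(T)=\delta$. Let $y\ge0$ have support $M=\{v:d(v)=0\}$, and satisfy $y(V(P))=3$ and $y(N(t))\ge1+y_t$ for all $t$. Then $P$ has a stable set $K$ with $y(K)>1$ such that every minimum triangle meets $K$ or has exactly one vertex in $N(K)$.
\end{lemma}

\begin{proof}
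For a triangle $T$ we have $\sum_{t\in T}y(N(t))=3+y(T)$. Hence
\begin{equation}
\label{degree}
y(N(t))=1+y_t\qquad\text{for every vertex }t.
\end{equation}
Call $t$ \emph{light} if $N(t)\cap M$ is stable. A vertex with $d(t)<\delta$ is light. So the vertices of $M$ are light, and if a minimum triangle has a vertex outside $M$, its other two vertices are light.

\begin{claim}
\label{crossing}
Let $uaa'$ and $ubb'$ be distinct triangles with $u\notin M$ and $a,a',b,b'$ light. Then $M\setminus N(u)$ does not contain both a common neighbor of $a,b$ and a common neighbor of $a,b'$.
\end{claim}
Partition $M\setminus N(u)$ into four cells, according to the neighbor in $\{a,a'\}$ and the neighbor in $\{b,b'\}$. By (\ref{degree}) the cells have total weight $2$. Two cells are \emph{opposite} if they differ in both choices. By lightness, an edge of $M\setminus N(u)$ joins opposite cells. Let $m$ lie in some cell. Since $y(N(m))>1=y(N(u))$, it has a neighbor $m'$ in the opposite cell. The sets $N(m)\cap M$ and $N(m')\cap M$ are disjoint, have total weight more than $2$, and lie in the union of $N(u)$ and these two cells. So a non-empty cell and its opposite have total weight more than $1$. This cannot hold for both couples of opposite cells. \bqed

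\smallskip
Choose $v\in M$ with $y_v$ maximum. The set $K_0=N(v)\cap M$ is stable and has weight $1+y_v$. Let $Y=V(P)\setminus N(K_0)$, which contains $K_0$. The neighborhoods of vertices $u,u'\in Y$ avoid $K_0$, so (\ref{degree}) gives
\begin{equation}
\label{common}
y(N(u)\cap N(u'))\ge y_v+y_u+y_{u'}.
\end{equation}
If $uu'$ is an edge of $P[Y]$, then it has exactly one common neighbor $z$. By (\ref{common}) and the choice of $v$, we have $y_z=y_v$ and $u,u'\notin M$. The vertices of $K_0$ are adjacent to neither $u$ nor $u'$, so they are all adjacent to $z$. In particular $z\notin Y$.

Let $K$ be the set of isolated vertices of $P[Y]$. Then $K\supseteq K_0$, so $y(K)>1$ and $N(K)=V(P)\setminus Y$. A triangle with two vertices in $Y$ has exactly one vertex in $N(K)$. The next two claims cover the other minimum triangles.

\begin{claim}
Every minimum triangle meets $Y$.
\end{claim}
Suppose that each vertex $t_i$ of a minimum triangle $T=t_1t_2t_3$ has a neighbor $k_i\in K_0$. No $k_i$ is in $T$. Also $v\notin T$, since otherwise some $k_i$ has two neighbors in $T$. Say $v$ is adjacent to $t_1$. Then $t_1vk_1$ is a triangle, so $d(t_1)\ge\delta$ and $t_2,t_3\in M$. Now $k_2$ is a common neighbor of $v,t_2$, and $k_3$ is a common neighbor of $v,t_3$. This contradicts Claim \ref{crossing} for the triangles $t_1vk_1$ and $T$. \bqed

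\begin{claim}
If a minimum triangle has exactly one vertex $u$ in $Y$, then $u\in K$.
\end{claim}
Let the triangle be $T=ut_2t_3$, and let $k_2,k_3\in K_0$ be neighbors of $t_2,t_3$ respectively. Suppose that $u$ has a neighbor $u'\in Y$, and let $z$ be their common neighbor. As $u\notin M$, the vertices $t_2,t_3$ are light. Both $k_2$ and $k_3$ are adjacent to $z$. If $u'$ is light, this contradicts Claim \ref{crossing} for $uzu'$ and $T$.

So there is a triangle $u'm_2m_3$ with $m_2,m_3\in M$. It shares only $u'$ with $uzu'$, so $m_2,m_3$ are adjacent to neither $u$ nor $z$, and it is disjoint from $T$. We may therefore assume that $m_2t_2$ and $m_3t_3$ are edges. As $t_2$ is light, $k_2$ is not adjacent to $m_2$. It is not adjacent to $u'$ either, so it is adjacent to $m_3$. Likewise $k_3$ is adjacent to $m_2$ and not to $m_3$. By (\ref{common}), $k_2$ and $k_3$ have a common neighbor $m\in M$ other than $z$. It lies in neither $T$ nor $u'm_2m_3$, because $k_2$ and $k_3$ have no common neighbor in these triangles. Since $t_2,t_3,m_2,m_3$ are light, $m$ is adjacent to none of them. So $m$ is adjacent to $u$ and to $u'$, and $uu'$ lies in two triangles, a contradiction. \bqed
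\end{proof}

\begin{lemma}
\label{noodd}
Every obstruction has an odd vertex.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{blocked} there are no blocked pairs. So Lemma \ref{exchange} shows that, for every linked clique $K$ and every flat $\pi$,
\begin{equation}
\label{virtual}
\pi_k+\pi(e)=2\qquad\text{for all $k\in K$ and all pairs $e\subseteq\Lambda(K)$}.
\end{equation}
Call \emph{classes} the connected components of the relation of being mates.

\begin{claim}
Every class $J$ is a maximal linked clique, and $\ell_J$ is flat.
\end{claim}
Let $k$ minimize $d$ on $J$, and let $K\subseteq J$ be a maximal linked clique containing $k$. Lemma \ref{closure} applies to $K$. If $J$ meets $M$, then $\ell_K$ is flat; in particular some flat vector $\pi$ exists. For an arbitrary $J$, suppose that a root lies in $\Lambda(K)$. By (\ref{virtual}), $\pi$ has the value $\pi_k$ on each of its three vertices, so $3\pi_k=2$, which is impossible. Hence $\ell_K$ is flat by Lemma \ref{closure}(ii) and (b). A flat vector is constant on $J$, and $\ell_K$ equals $2$ only on $K$, so $K=J$. \bqed

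\smallskip
Let $P$ be the graph whose vertices are the classes, two of them being adjacent if some vertex of one misses some vertex of the other. As $\ell_K$ is constant on classes, a class $L$ is adjacent to a class $K$ exactly when $L\subseteq\Lambda(K)$. Give each class the common value of $d$ on its vertices, and the sum of their $y$-values.

Let $K,L,L'$ be a triangle of $P$, and take $k\in K$ and a pair $e$ with one vertex in each of $L,L'$. Then $e\subseteq\Lambda(K)$. By Lemma \ref{closure}(i), the triangle has $d$-value at least $\delta$. For any other class $J$, equation (\ref{virtual}) with $\pi=\ell_J$ says that $J$ is adjacent to exactly one of $K,L,L'$. So $P$ is prismatic. Roots map to minimum triangles, so every class lies in one. Finally, by (c) we have $\ell_Jy\le2$ for each class $J$, which reads $y(\Lambda(J))\ge1+y(J)$.

Lemma \ref{prismatic} now gives a stable set of $P$. The union of its classes is a clique $K$ of $G$ with $y(K)>1$, and $\Lambda(K)$ is the union of the neighboring classes. Hence $\ell_K$ is tight on all roots. By (b) it is flat, and by (c) we get $2y(K)\le2$, a contradiction.
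\end{proof}

\section{Obstructions with odd vertices}
\label{sec:odd}

For an odd vertex $z$, we write $U=\Lambda(z)$, $X=V\setminus U$, and $Q(h)=N(h)\cap U$ for $h\in X$. Neither $U$ nor $X$ contains a triad. Each $Q(h)$ is a clique, since $G$ is claw-free and $Q(z)=\emptyset$. We shall often use that
\begin{equation}
\label{one}
\text{a vertex of $Q(h)$ sees exactly one vertex of each pair contained in $U\setminus Q(h)$.}
\end{equation}
It sees at least one because $U$ has no triad, and not both because of $h$. Thus, if $Q(h)\ne\emptyset$, the complement of $G[U\setminus Q(h)]$ is bipartite.

\begin{lemma}
\label{flatodd}
Let $z$ be odd, let $C$ be an odd cycle in the complement of $G[U]$, and let $\pi$ be flat. Then $\pi$ has a constant value $\gamma$ on $C$, it equals $2-2\gamma$ on $X$, and $X$ is a clique.
\end{lemma}

\begin{proof}
Every edge of $C$ forms a triad with $z$, and $C$ is odd, so $\pi$ is constant on $C$. For $h\in X$, the clique $Q(h)$ avoids some edge of $C$, so $\pi_h=2-2\gamma$. If $h,h'\in X$ are non-adjacent, they form a triad with a vertex of $C$, because two cliques cannot cover $C$. Then $\gamma=2/3$, which is impossible.
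\end{proof}

Given a 5-hole in $U$, label its vertices $v_{12},v_{23},v_{34},v_{45},v_{51}$, so that adjacent vertices share an index. Let $Q_1$ consist of $v_{51}$, $v_{12}$, and the vertices of $U$ that see both of them and miss $v_{23}$ or $v_{45}$. Define $Q_2,\dots,Q_5$ by rotating the indices modulo $5$. A \emph{center} is a vertex of $U$ that sees the whole hole.

\begin{lemma}
\label{hubs}
Let $z$ be odd and suppose that $Q(h)\ne\emptyset$ for some $h\in X$. Then $U$ contains a 5-hole. For any such hole, $X$ is partitioned into the sets $X_0=\{h:Q(h)=\emptyset\}$ and $X_i=\{h:Q(h)=Q_i\}$, $1\le i\le5$. Moreover, for $1\le i\le 5$:
\begin{itemize}
\item[(i)] a vertex of $X_0$ sees all other vertices of $X$, and $X_i\cup Q_i$ is a clique if $X_i\ne\emptyset$;
\item[(ii)] no vertex lies in three of the sets $Q_1,\dots,Q_5$;
\item[(iii)] if $h\in X_i$ sees both vertices of a pair in $X\setminus X_i$, their indices are $i-1$ and $i+1$ modulo $5$;
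\item[(iv)] a center has no neighbor in $X$, and if a center exists, $X_1$ is complete to $X_2$, and so on cyclically.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u_1\dots u_n$ be a chordless odd cycle in the complement of $G[U]$, so $n\ge5$, and let $Q=Q(h)\ne\emptyset$. The clique $Q$ meets the cycle and avoids one of its edges, say $u_1u_2$. By (\ref{one}), $Q$ meets the cycle only within $\{u_3,u_n\}$; say $u_3\in Q$. If $n\ge7$, the pair $\{u_5,u_6\}$ violates (\ref{one}). So $n=5$, and $u_5\in Q$, as otherwise $\{u_5,u_1\}$ violates (\ref{one}). Thus the cycle is a 5-hole of $G$, and $h$ sees exactly two adjacent vertices of it, say $v_{51}$ and $v_{12}$.

Any other vertex of $Q$ sees these two and, by (\ref{one}), misses $v_{23}$ or $v_{45}$. So $Q\subseteq Q_1$. Conversely, let $u\in Q_1\setminus Q$ miss, say, $v_{23}$. Then $v_{12}$ and the pair $\{u,v_{23}\}$ violate (\ref{one}). So $Q=Q_1$.

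(i) Each vertex of $X$ forms a triad with some pair of the hole, and a vertex of $X_0$ misses that pair. Two non-adjacent vertices of $X_1$ would form a claw with $v_{23}$ at $v_{12}$.

(ii) A vertex of some $Q_i$ misses a vertex of the hole, say $v_{34}$, so it is not in $Q_3\cup Q_4$. If it is in both $Q_2$ and $Q_5$, then it sees $v_{23}$ and $v_{45}$ and is not in $Q_1$.

(iii) Let $i=1$. The pair avoids $X_0$ by (i). Unless it meets both $X_5$ and $X_2$, it forms a claw at $h$ with $v_{51}$ or $v_{12}$.

(iv) A center lies in no $Q_i$. With non-adjacent vertices of $X_1$ and $X_2$ it would form a claw at $v_{12}$.
\end{proof}

We treat first the case in which $X$ is a clique.

\begin{lemma}
\label{simplicial}
If $z$ is an odd vertex of an obstruction, then $X$ is not a clique.
\end{lemma}

\begin{proof}
Suppose that it is. The triads are then the sets $e+h$ with $h\in X$ and $e$ a pair in $U\setminus Q(h)$. Let $\nu(h)$ be the minimum of $d(e)$ over these pairs. By (a), $d(h)=\delta-\nu(h)$. Call a pair $e\subseteq U$ \emph{cheapest} if $d(e)=\nu(z)$.

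\begin{claim}
$d$ is constant on $X$.
\end{claim}
Suppose not. Then Lemma \ref{hubs} applies. Let $\nu^*>\nu(z)$ be the maximum of $\nu$, attained on $X_i$. The clique $X_i\cup Q_i$ is avoided by a triad through $z$, so by (b) it is avoided by a root.

Consider any root $e+h$ avoiding $X_i\cup Q_i$. Then $\nu^*\le d(e)=\nu(h)\le\nu^*$, so $h\in X_j$ for some $j\notin\{0,i\}$ on which $\nu=\nu^*$. We show that \emph{every cheapest pair meets $Q_i\cap Q_j$}. Such a pair meets both $Q_i$ and $Q_j$. Suppose that it is $\{u,u'\}$ with $u\in Q_i\setminus Q_j$ and $u'\in Q_j\setminus Q_i$. By (\ref{one}), each of $u,u'$ sees exactly one vertex of $e$, and these two vertices are different because $U$ has no triad. So $e\cup\{u,u'\}$ splits into a pair avoiding $Q_i$ and a pair avoiding $Q_j$. This gives $\nu^*+\nu(z)\ge2\nu^*$, a contradiction.

A cheapest pair has only one vertex in the clique $Q_i$. So by Lemma \ref{hubs}(ii) the index $j$ is the same for all roots avoiding $X_i\cup Q_i$. The same reasoning applies with $i$ and $j$ exchanged. Hence, in a root $e+h$ with $h\notin X_i\cup X_j$, the pair $e$ meets both $Q_i$ and $Q_j$.

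Let $K$ be the set of vertices of $Q_i\cap Q_j$ that minimize $d$. We check that every root $e+h$ avoiding $K$ has two vertices in $\Gamma(K)$.

Suppose that $h\in X_i$; the case $h\in X_j$ is symmetric. Then $h\in\Gamma(K)$. If $e$ meets $Q_j$, it meets $\Gamma(K)$. Otherwise take a vertex $v$ of the hole in $Q_j\setminus Q_i$. By (\ref{one}) it misses some $u\in e$. Every $k\in K$ sees $v$, so it misses $u$ by (\ref{one}) applied to $Q_i$ and $\{v,u\}$. Hence it sees the other vertex of $e$, which is therefore in $\Gamma(K)$.

Suppose now that $h\notin X_i\cup X_j$. Then $h$ misses all of $K$, by Lemma \ref{hubs}(ii). If $e$ meets $Q_i$ and $Q_j$ in different vertices, both are in $\Gamma(K)$. Otherwise $e=\{q,u\}$ with $q\in(Q_i\cap Q_j)\setminus K\subseteq\Gamma(K)$. If $u$ missed some $k\in K$, the triad $\{h,k,u\}$ would have $d$-value less than $\delta$. So $u\in\Gamma(K)$.

By (b), $\ell_K$ is flat. It vanishes at $z$, so by Lemma \ref{flatodd} it equals $1$ on the hole. Then the vertices of $K$ are centers, although they lie in $Q_i$. \bqed

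\smallskip
The inequalities $2x(X)\le2$ and $x(U)\le2$ are flat, so (c) gives $y(X)=1$ and $y(U)=2$. By the claim, $X\subseteq M$. Hence $d(e)\ge\delta$ for every pair $e\subseteq U$, and $K=M\cap U$ is a clique with $y(K)=2$. If a root $e+h$ avoids $K$, then both vertices of $e$ have $d$-value less than $\delta$, so they lie in $\Gamma(K)$. Thus $\ell_K$ is flat by (b), and $\ell_Ky\ge4$ contradicts (c).
\end{proof}

\begin{lemma}
\label{odd}
No obstruction has an odd vertex.
\end{lemma}

\begin{proof}
Suppose that there is an odd vertex. By Lemmas \ref{flatodd} and \ref{simplicial} there is no flat vector. So by (b),
\begin{equation}
\label{notight}
\text{no basic vector is tight on all roots.}
\end{equation}
Let $K\subseteq M$ be a maximal linked clique. By Lemma \ref{closure}(iii) there is a blocked pair $f=\{b,c\}$ such that either $d(f)<\delta$, or $f$ forms a root with a vertex of $M$. Use the notation of Lemma \ref{blocked}, and define $U$, $X$ and $Q(h)$ with respect to the odd vertex $z=c_1$. By Lemma \ref{simplicial}, $X$ contains a pair. As $\alpha(G)=3$, some $Q=Q(h)$ is non-empty.

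\begin{claim}
$p=2$.
\end{claim}
Suppose that $p\ge3$. It suffices to show that $k_p$ misses $b_1$ or that $k_1$ misses $b_{p-1}$. Indeed, by Lemma \ref{blocked}, $k_1$ and $k_p$ are then linked through $e_1$ or $e_{p-1}$, and the path is not shortest.

Assume first that $b,c\notin Q$. The clique $Q$ meets the odd closed walk $W$. By (\ref{one}) it contains no vertex that sees both $b$ and $c$. So by symmetry we may assume $k_p\in Q$. The pair $\{b_1,k_2\}$ avoids $Q$ and $k_p$ sees $k_2$, so $k_p$ misses $b_1$.

Otherwise, by symmetry, $b\in Q$. Then $c,k_1\notin Q$. As $b$ sees all of $b_1,k_2,b_2,\dots,b_{p-1},k_p$, by (\ref{one}) these vertices lie alternately inside and outside $Q$. So exactly one of $b_1,k_p$ is in $Q$. If it is $b_1$, apply (\ref{one}) to the pair $\{k_p,c\}$. If it is $k_p$, apply (\ref{one}) to the pair $\{k_1,b_1\}$. In both cases $k_p$ misses $b_1$. \bqed

\smallskip
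So we have a 5-hole $v_{12}=k_1$, $v_{23}=c$, $v_{34}=b_1$, $v_{45}=b$, $v_{51}=k_2$, to which we apply Lemma \ref{hubs}. We have $v_{12},v_{51}\in M$. Put $\beta=d(v_{34})$, $\sigma=d(v_{23})$ and $\tau=d(v_{45})$, where by symmetry $\sigma\le\tau$. Since $\{z,v_{12},v_{34}\}$ is a root, every pair in $U$ has $d$-value at least $\beta$. In particular
\[
\beta\le\sigma\le\tau,\qquad\sigma+\tau=d(f)\le\delta .
\]
A vertex $g\in X\setminus X_1$ forms a triad with a pair of the hole containing $v_{12}$ or $v_{51}$. This gives
\begin{equation}
\label{bounds}
d(g)\ge\delta-\beta\ \text{ on }X_0\cup X_2\cup X_5,\qquad d(g)\ge\delta-\sigma\ \text{ on }X_4,\qquad d(g)\ge\delta-\tau\ \text{ on }X_3 .
\end{equation}

\begin{claim}
$\sigma+\tau=\delta$.
\end{claim}
Suppose that $\sigma+\tau<\delta$. By (\ref{bounds}), any $g,g'\in X\setminus X_1$, distinct or not, satisfy $d(g)+d(g')>\delta$ unless both lie in the clique $X_3$. So a root has at most one vertex in $X\setminus X_1$. By (\ref{notight}) for the rank inequality of $U$, some root has two vertices in $X$, say $h\in X_1$ and $g\notin X_1$. By (\ref{notight}) again, some root avoids the clique $X_1\cup Q_1$. It has the form $e+g'$ with $e\subseteq U\setminus Q_1$. Since $e+h$ is a triad, $d(g')\le d(h)$, and so $d(g)+d(g')\le\delta$. Hence $g,g'\in X_3$. Then $e$ avoids $Q_3$, and $e\cup\{g,h\}$ is a stable set of size four. \bqed

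\smallskip
By the choice of $f$, some $h\in M$ misses $v_{23}$ and $v_{45}$. Then $h\in X_0\cup X_1$. As $\beta\le\delta/2$, (\ref{bounds}) gives $h\in X_1$. By (\ref{notight}), some root $T$ avoids the clique $X_1\cup Q_1$. The neighbors of $h$ in $T$ lie in $X\setminus X_1$.

\begin{claim}
$\tau=\delta$.
\end{claim}
Suppose that $\tau<\delta$. By (\ref{bounds}), $M\cap X\subseteq X_1$. So $h$ sees two vertices of $T$, by (\ref{swap}). By Lemma \ref{hubs}(iii), $T=\{g_2,g_5,u\}$ with $g_2\in X_2$, $g_5\in X_5$ and $u\in U$. Now (\ref{bounds}) forces $\beta=\delta/2$ and $u\in M$. As $\beta>0$, the set $M\cap U$ is a clique, so $u$ sees $v_{12}$ and $v_{51}$. Since $u\notin Q_1\cup Q_2$, it is a center.

By Lemma \ref{hubs}(iv), $X_1$ is complete to $X_2\cup X_5$. It has no neighbor in $X_3$. Indeed, if $h'\in X_1$ sees $g\in X_3$, then $g$ sees $g_5$ by Lemma \ref{hubs}(iii) at $h'$. But $g$ also sees $g_2$, contrary to Lemma \ref{hubs}(iii) at $g$. Symmetrically, $X_1$ has no neighbor in $X_4$. Hence $\Gamma(X_1)=N(h)\setminus X_1$.

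By (\ref{notight}) for $\ell_{X_1}$, there is a root $T'$ avoiding $X_1$ in which $h$ sees only one vertex $v$. By (\ref{swap}), $v\in M$, so $v\in U$. Let $g\in T'\cap X$. Then $\{g,h,u\}$ is a triad, so $d(g)\ge\delta$. Hence the third vertex of $T'$ is in $M$, and so in $M\cap U$. It misses $v$, although $M\cap U$ is a clique. \bqed

\smallskip
We are left with $\tau=\delta$ and $\sigma=\beta=0$. Now $v_{51},v_{12},v_{23},v_{34}\in M$, and $d\ge\delta$ on $X\setminus(X_1\cup X_3)$. So $T$ does not meet both $X_2$ and $X_5$, and by Lemma \ref{hubs}(iii) $h$ sees only one vertex $g$ of $T$. By (\ref{swap}), $g\in M$, so $g\in X_3$. Thus $T$ avoids $Q_1\cup Q_3$.

Every vertex of $(M\cap U)\setminus(Q_1\cup Q_3)$ is a center. Indeed, it misses $g$ and $h$, and $M$ contains no triad. So it sees $v_{51},v_{12},v_{23},v_{34}$, and then also $v_{45}$ because it is not in $Q_1$.

Suppose that $T=\{g,u,u'\}$ with $u,u'\in U$. By (\ref{one}), $v_{12}$ sees only one of them, say $u$, and it misses $g$. By (\ref{swap}), $u\in M$, so $u$ is a center. By (\ref{one}) for $Q_3$, the vertex $v_{34}$ misses $u'$. Then $\{u',v_{12},v_{34}\}$ is a triad in $U$, which is impossible.

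So $T=\{g,g',u\}$ with $g'\in X\setminus(X_1\cup X_3)$. Then $d(g')\ge\delta$, so $u\in M$ and $u$ is a center. By Lemma \ref{hubs}(i) and (iv), every vertex of $X$ sees $h\in X_1$ or $g\in X_3$. But $g'$ misses both. This is the final contradiction.
\end{proof}

\section{Describing the stable set polytope}
\label{sec:desc}

Lemmas \ref{noodd} and \ref{odd} show that there is no obstruction. By Lemma \ref{normal} we obtain:

\begin{theorem}
\label{triads}
If $G$ is claw-free and $\alpha(G)\le3$, then $\{x\in R(G):x(V)=3\}$ is the convex hull of the incidence vectors of the triads of $G$.
\end{theorem}

The main result follows by combining this with Lemma \ref{pairs}.

\begin{theorem}
\label{main}
Let $G=(V,E)$ be claw-free with $\alpha(G)\le3$. Then
\[
\STAB(G)=\mathrm{conv}\{x\in R(G):x(V)\in\mathbb Z\}.
\]
Moreover, $\STAB(G)$ is described by non-negativity, the inequality $x(V)\le3$, and the cardinality cuts
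\[
\sum_{v\in V}\min\{\pi^\A_v+\lambda,\ \pi^\B_v-\mu\}\,x_v\ \le\ \max\{2|\A|+2\lambda,\ 2|\B|-3\mu\}.
\]
The inequality $x(V)\le3$ is itself a cardinality cut.
\end{theorem}

\begin{proof}
Let $n=|V|$. For each $v$, the vectors $\ell_{\{v\}}$ and $\chi^{\Lambda(v)}$ are basic. These $2n$ vectors add up to $(n+1){\bf 1}$, so $x(V)<4$ on $R(G)$. Taking them as $\B$, with $\A=\emptyset$, $U=V$, $k=3$, $\lambda=1$ and $\mu=n$, gives the cut $x(V)\le3$.

By Lemma \ref{pairs}, a point of $R(G)$ with $x(V)\le2$ satisfies every rational inequality valid for $\STAB(G)$. A point of $R(G)$ with $x(V)=3$ lies in $\STAB(G)$ by Theorem \ref{triads}. This proves the first statement.

Now let $ax\le b$ define a facet, with $a$ and $b$ rational, and assume that it is not a multiple of a non-negativity inequality, of a basic inequality, or of $x(V)\le3$. Then it is not implied by these inequalities. If $\alpha(G)\le2$, then $x(V)\le2$ is basic and Lemma \ref{pairs} gives a contradiction. So $\alpha(G)=3$. By Theorem \ref{triads} and linear programming duality, there are rational multipliers $\eta_\pi\ge0$ for the basic vectors and a rational $\mu$ with
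\[
a\le\sum_\pi\eta_\pi\pi-\mu{\bf 1},\qquad 2\sum_\pi\eta_\pi-3\mu\le b .
\]
Here $\mu>0$, by our assumption. Scale $a,b,\eta,\mu$ so that all are integral and $b$ is even. Let $\B$ contain $\eta_\pi$ copies of each $\pi$, and take $\A$ and $\lambda$ from Lemma \ref{pairs}. The resulting cut has coefficients at least $a$ and right-hand side $b$, so it implies $ax\le b$.
\end{proof}

To pass to arbitrary claw-free graphs, we use three published results. A graph is \emph{quasi-line} if the neighborhood of each vertex is the union of two cliques.

\begin{lemma}{\em\cite{Chvatal}}
\label{chvatal}
If an inequality other than a non-negativity inequality defines a facet of $\STAB(G)$, then its support induces a connected graph $G'$ without clique cutset, and it defines a facet of $\STAB(G')$.
\end{lemma}

\begin{theorem}{\em\cite{EOSV}}
\label{eosv}
The stable set polytope of a quasi-line graph is described by non-negativity, clique and clique family inequalities.
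\end{theorem}

\begin{theorem}{\em\cite{GGV1,GGV2}}
\label{ggv}
Let $G$ be a connected claw-free graph with $\alpha(G)\ge4$ that has no clique cutset and is not quasi-line. Then $\STAB(G)$ is described by non-negativity and by the rank, lifted 5-wheel and geared inequalities listed in \cite{GGV1,GGV2}, whose coefficients lie in $\{0,1,2\}$.
\end{theorem}

\begin{theorem}
\label{all}
Let $G$ be a claw-free graph. Every facet of $\STAB(G)$ is defined by a non-negativity inequality, by a cardinality cut, or by an inequality of Theorem \ref{ggv} for an induced subgraph. In particular, every facet that has no defining inequality with coefficients in $\{0,\pm1,2\}$ is defined by a cardinality cut.
\end{theorem}

\begin{proof}
Take a facet other than a non-negativity one, and let $G'$ be as in Lemma \ref{chvatal}. A cardinality cut of $G'$ is also one of $G$. If $\alpha(G')\le3$, apply Theorem \ref{main}. If $G'$ is quasi-line, apply Theorem \ref{eosv} and recall from Section \ref{sec:basic} that its inequalities are cardinality cuts. Otherwise apply Theorem \ref{ggv}.
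\end{proof}

We end with two remarks. First, the rank inequalities cannot be dropped from $R(G)$. For a 5-hole together with an isolated vertex, the vector $\frac12{\bf 1}$ has sum $3$ and satisfies all clique neighborhood inequalities, but it is not in $\STAB(G)$. Second, like the clique family inequalities, the cardinality cuts form a redundant system, and we do not determine which of them define facets. They are all split cuts for $R(G)$. Hence $\STAB(G)$ is the split closure of $R(G)$ whenever $G$ is quasi-line or has stability number at most three. We leave open whether this holds for every claw-free graph; by Theorem \ref{all}, only the inequalities of Theorem \ref{ggv} remain to be examined.

\end{document}
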